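\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathsf B}
\newcommand{\unit}{\mathbf 1}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Cone}{\mathsf C}
\newcommand{\Sal}{\mathsf{Sal}}
\newcommand{\colim}{\operatorname{colim}}

\title[Coherence via Finite Presentations]{Coherence via Finite Presentations:\\
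Whitehead's Theorem for Algebraic Cell Complexes in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a cell complex built from algebraic data, such as a set, a graph or a monoid, and ask whether it is contractible or aspherical. A topologist would reduce to finitely presented data and then compute homology. In homotopy type theory, which has neither choice nor Whitehead's principle, such questions have instead been settled one at a time. The best known is whether the free higher group on a set is a set.

We show that both classical steps are valid, without additional axioms, when the data is a model of an essentially algebraic theory. A complex that depends finitarily on the model is contractible, a set, or a $1$-type for all models as soon as it is so for the finitely presented ones. If it has dimension $d$ and is countably presented on those, it is enough to check homotopy groups up to degree $d$, or to compute homology. For computable complexes, a classical proof in Peano arithmetic suffices.

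We apply this to group completions of commutative monoids, symmetric products of every degree, and graph groups. We also show that some hypothesis on the data is needed: type theory does not prove that a directed union of finite contractible complexes of bounded dimension is contractible.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{homotopy type theory} (HoTT)~\cite{hott}, equations can be imposed on a type in two ways. A set-quotient adds paths and then truncates. The result is a set, but its elimination principle only reaches other sets. A higher inductive type without truncation can be eliminated into any type, but it may have unwanted higher structure. Showing that the two agree is a coherence problem.

Kraus and von Raumer~\cite{KvR20,KvR22} studied this problem for Noetherian confluent relations. Their guiding question was whether the free higher group on a set is a set. For this and five related questions they proved an approximation, namely that the first homotopy group in doubt vanishes. W\"arn~\cite{Warn} later answered all six by analysing path spaces of pushouts. Other cases have needed their own arguments. Buchholtz~\cite{Buchholtz} showed that the second symmetric product of a set is a set, and Paupa~\cite{Paupa} recently did the same for the third. All these statements have short classical proofs, which raises the question of when such a proof can be trusted in type theory. Here is a further instance, which will accompany us through the paper.

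\begin{example}[group completion]\label{ex:monoid}
Let $M$ be a commutative monoid. Its Grothendieck group $G$ is a set-quotient of $M\times M$. We can also form the type $|NM|$ with one point, a loop for each $m:M$, a triangle for each pair that relates $m$ and $m'$ to $m+m'$, a tetrahedron for each triple, and so on. Its loop space is the \emph{higher} group completion of $M$. Classically, this is $G$: the universal cover of $|NM|$ is a filtered colimit of cones, so its homotopy groups vanish, and Whitehead's theorem makes it contractible.
\end{example}

The last step is not available in HoTT, and the gap is real. We show in \cref{thm:sharp} that a directed union of contractible complexes cannot be proved contractible, even when they are finite and of bounded dimension. Approximations by homotopy groups therefore cannot always be completed.

The example has one more feature, however. The complex is a functor of the monoid, and monoids are the models of an \emph{algebraic} theory. Our main result is that this is enough. Let $K$ be a finitary functor from the models of an essentially algebraic theory to cell complexes, and write $|K(M)|$ for the corresponding higher inductive type.
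\begin{itemize}
\item If $|K(P)|$ is contractible, a set, or a $1$-type for all finitely presented $P$, then so is $|K(M)|$ for every $M$. The same holds for a natural map being an equivalence (\cref{thm:transfer}). There is no restriction on the dimension. For the theory of sets, this says that we may assume the set to be finite, with decidable equality.
\item Suppose that the complexes have dimension at most $d$ and that each $K(P)$ is countably presented. Then being a set or a $1$-type can be read off from the homotopy groups up to degree $d$, or from fundamental groups and homology (\cref{thm:whitehead}). For these complexes, finitely many approximations in the sense of~\cite{KvR20} imply the full statement.
\item If the presentations are also computable, the question is equivalent to a $\Pi^0_2$ sentence of arithmetic, and a classical proof of that sentence in Peano arithmetic gives a proof in HoTT (\cref{cor:arith}).
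\end{itemize}

For Grothendieck $\infty$-toposes, the first statement has a familiar external explanation: the models are classified by a presheaf topos, where equivalences are detected objectwise. That argument uses infinite coherent diagrams and gives no proof in type theory.

Our proof needs homotopy colimits of unbounded dimension, even if $K$ is two-dimensional. We obtain them by following Kan and Thurston~\cite{KT}, Baumslag, Dyer and Heller~\cite{BDH}, and Maunder~\cite{Maunder}, who model spaces by groups. Groupoids need only finitely many coherences, so they can be built by recursion on the dimension. W\"arn's theorem ensures that the pushouts in this recursion remain $1$-types. We then use the methods of Quillen~\cite{Quillen}, in their semisimplicial form~\cite{ERW}. The algebraic hypothesis enters through one fact: the finite presentations over a model form a category with finite colimits, and not just a filtered category.

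\paragraph*{Outline of the paper.}
\Cref{sec:prelims} recalls the results we build on. \Cref{sec:real} turns complexes into types, and \cref{sec:calculus} develops the tools for working with these types. The reduction to finite presentations is in \cref{sec:filtered}, and the Whitehead theorem in \cref{sec:whitehead}. \Cref{sec:apps} gives applications, \cref{sec:sharp} the counterexample, and \cref{sec:final} some open ends.

\paragraph*{Formalisation.}
The results have not been formalised. Apart from \cref{cor:arith} and \cref{sec:sharp}, which are about type theory, all arguments take place inside it.

\section{Preliminaries and Prerequisites}\label{sec:prelims}

\subsection{Setting}

We use the type theory of~\cite{hott}, with univalent universes, natural numbers, pushouts and truncations. We also use nullification at one finite complex~\cite{RSS}, which can be built from pushouts~\cite{Rijke}. We assume no form of choice, excluded middle or Whitehead's principle.

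A \emph{category} has a set of objects and sets of morphisms, and presheaves take values in sets. We freely use the flattening lemma and the fact that colimits commute with colimits. Sequential colimits commute with $\Sigma$-types and identity types~\cite{SvDR}, so a sequential colimit of sets is a set. A sequence of null-homotopic maps has contractible colimit, since it interleaves with the constant sequence $\unit$.

\begin{convention}[functors to types]
A functor between categories of set-level structures is a finite amount of data, so it can be defined by recursion on $\N$. We will compose such functors with a fixed list of operations on types, each of which acts on commuting cubes. When we speak of a functor to types, or of a natural map, we refer to this action. The dimension of the cubes that we use is bounded independently of all variables.
\end{convention}

\subsection{Groupoids and their Pushouts}

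A groupoid $A$ has a classifying $1$-type $\B A$. The operation $\B$ preserves binary products and set-indexed sums, and a functor $f$ is faithful if and only if $\B f$ is $0$-truncated.

Given functors $f:A\to A_1$ and $g:A\to A_2$ between groupoids, let $A_1+_AA_2$ be the groupoid generated by the disjoint union of $A_1$ and $A_2$ together with arrows $\gamma_a:f(a)\to g(a)$, natural in $a$. This is a functor of the span. Comparing maps into $1$-types shows that $\B(A_1+_AA_2)$ is the $1$-truncation of the pushout of classifying types.

\begin{theorem}[W\"arn~\cite{Warn}]\label{thm:warn}
If both legs of a span of types are $0$-truncated, then so are the two maps into its pushout. If in addition both ends of the span are $1$-types, then so is the pushout. \qed
\end{theorem}

Call a span of groupoids \emph{faithful} if both legs are. By \cref{thm:warn}, $\B$ preserves the pushout of a faithful span, and both inclusions into that pushout are faithful.

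\subsection{An Acyclic Group}

Higman's group $H$ has generators $a,b,c,d$ and relations $a=[d,a]$, $b=[a,b]$, $c=[b,c]$, $d=[c,d]$. Let $F$ be the higher inductive type with one point, four loops and four $2$-cells given by this presentation.

\begin{theorem}[Buchholtz, de Jong and Rijke~\cite{BdJR}]\label{thm:higman}
The type $F$ is a $1$-type, so that $F\simeq\B H$, and the generators have infinite order. For every type $Y$, the map $Y\to(F\to Y)$ that forms constant functions is an embedding. \qed
\end{theorem}

A type $Y$ is \emph{$F$-null} if this embedding is an equivalence. A type is \emph{$F$-connected} if its nullification at $F$ is contractible, as is the case for $F$ itself. Both notions extend to maps by looking at fibres. By~\cite{RSS}, every map factors uniquely as an $F$-connected map followed by an $F$-null one. The $F$-connected maps are closed under composition, products, sums and cobase change, and a map of spans with $F$-connected components induces an $F$-connected map on pushouts. The same closure properties hold for $1$-connected maps, that is, maps with simply connected fibres.

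\begin{lemma}\label{lem:null}
Every simply connected type $Y$ is $F$-null.
\end{lemma}
\begin{proof}
By \cref{thm:higman}, it is enough to show that any $f:F\to Y$ is merely constant. The type $F$ is the cofibre of a map $r:W\to W$, where $W$ is a wedge of four circles and $r$ multiplies each generator by a commutator. Hence $\Sigma r$ is merely homotopic to the identity. In the cofibre sequence
\[ W\longrightarrow F\longrightarrow \Sigma W\xrightarrow{\Sigma r}\Sigma W, \]
the last two maps have null-homotopic composite, so $F\to\Sigma W$ is merely null-homotopic. As $Y$ is simply connected, $f$ is merely null-homotopic on $W$, and so merely factors through $F\to\Sigma W$.
\end{proof}

\subsection{Theories and their Models}

A \emph{theory} is a finitary essentially algebraic theory, or equivalently a Horn theory with partial operations. Sets, sets with a relation, commutative monoids, groups and categories are all models of theories. We identify a finite presentation $P$ with the model it presents.

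For a model $M$, let $\II_M$ be the category of finite presentations $P$ equipped with a homomorphism $P\to M$. This category has finite colimits, and $M$ is the colimit of the models $P$. These standard facts hold constructively; see~\cite{PV} for the construction of presented models.

A functor $K$ from models to presheaves is \emph{finitary} if it preserves filtered colimits. All we will use is that $K(M)=\colim_{P:\II_M}K(P)$.

\section{Realising Complexes}\label{sec:real}

\subsection{Complexes}

\begin{definition}[complex]
A \emph{complex} is a category $K$ whose objects, called \emph{cells}, have a degree in $\N$, such that every arrow either raises the degree or is an identity. A \emph{map of complexes} is a degree-preserving functor $f$ such that every arrow into $f(x)$ lifts uniquely to an arrow into $x$.

We write $K_n$ for the set of cells of degree $n$, and $K^{<n}$ for the full subcategory of cells of degree less than $n$. The \emph{boundary} $\partial x$ of a cell $x:K_n$ is $(K/x)^{<n}$.
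\end{definition}

The domain functor $\partial x\to K$ is a map of complexes, and any map $f$ induces isomorphisms $\partial x\cong\partial f(x)$. Products of complexes are complexes, with the degrees added.

A presheaf on a complex $\DD$ is the same as a complex with a map to $\DD$, and we identify it with its category of elements. The main example is the category $\Delta_+$ of non-empty finite ordinals and increasing injections, whose presheaves are the semisimplicial sets. Semicubical sets are another example.

We want to turn a complex into a type by attaching, for each cell $x$, a cone on $\partial x$. A direct recursion fails: attaching the cells of degree $n+1$ needs functoriality of the construction in degree $n$, which needs a coherence in degree $n-1$, and so on. We therefore run the recursion with groupoids.

\subsection{Groupoids with Cones}

\begin{definition}[coned groupoid]
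A \emph{coned groupoid} $(A,C)$ is a faithful functor $A\to C$ between groupoids, together with a base object of $C$, such that $\B C$ is $F$-connected. A morphism is a commuting square of functors that preserves the base object.
\end{definition}

Let a coned groupoid $(A,C)$, a set $I$, and morphisms $(A_x,C_x)\to(A,C)$ for $x:I$ be given. We define
\begin{equation}\label{eq:attach}
S\defeq\Sigma_x A_x,\qquad \tilde C\defeq\Sigma_xC_x,\qquad E\defeq\tilde C+_I\unit,\qquad A'\defeq(A\times E)+_S\tilde C .
\end{equation}
Here $I\to\tilde C$ picks the base objects, and $S\to A\times E$ has as components the given functor to $A$ and the composite $S\to\tilde C\to E$. The factor $E$ serves to make this functor faithful. The conjugation used in the next proof is taken from~\cite{BDH}.

\begin{lemma}\label{lem:attach}
The type $\B E$ is $F$-connected, and the span that defines $A'$ is faithful. Moreover, $A'$ extends to a coned groupoid $(A',C')$ that depends functorially on the given data.
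\end{lemma}
\begin{proof}
Any functor out of a set is faithful, so the span that defines $E$ is faithful, and hence so is $\tilde C\to E$. It follows that the span that defines $A'$ is faithful. The map $\B E\to\unit$ is a cobase change of the $F$-connected map $\B\tilde C\to I$, so $\B E$ is $F$-connected.

Put $D\defeq C\times E$, with the evident base object. The functors $A\times E\to D$ and $\tilde C\to D$ are faithful, and they restrict to the same functor $j:S\to D$. Define
\[ C'\defeq D+_S(S\times H), \]
with the base object of $D$. The map $\B C'\to\B D$ is a cobase change of $\B S\times F\to\B S$, so $\B C'$ is $F$-connected. The functor $A'\to C'$ is the composite
\[ A'\longrightarrow D+_SD\xrightarrow{\ \theta\ }C', \]
where $\theta$ is the inclusion of $D$ on both copies and sends $\gamma_s$ to $\gamma_s^{-1}\circ(s,a)\circ\gamma_s$, for the generator $a$ of $H$. All of this is functorial. It remains to show faithfulness.

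Suppose we extend one end of a faithful span along a faithful functor. The new pushout is then the pushout of the old one along that functor, so the functor between the two pushouts is faithful by \cref{thm:warn}. Using this twice shows that $A'\to D+_SD$ is faithful. Next, $\theta$ factors through $L\defeq D+_S(S\times\Z)$. The same observation shows that $L\to C'$ is faithful, because $a$ has infinite order.

The type $\B L$ is the coequaliser of two copies of $\B j$. It has a double cover that consists of two copies of $\B D$ joined by two cylinders on $\B S$. The map $\B(D+_SD)\to\B L$ is the inclusion of the part with one cylinder, followed by the covering map. Adding the second cylinder is a pushout along $\B S+\B S\to\B S$, and both legs of this span are $0$-truncated. So the inclusion is $0$-truncated by \cref{thm:warn}, and the covering map is $0$-truncated as well.
\end{proof}

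\subsection{The Realisation}

\begin{theorem}\label{thm:real}
There is a family of functors $R_n$ from complexes to types, indexed by $n:\N$, with $R_0(K)$ empty and with pushout squares, natural in $K$,
\begin{equation}\label{eq:skeleton}
\begin{tikzcd}
\Sigma(x:K_n).\,R_n(\partial x) \ar[r]\ar[d] & R_n(K)\ar[d]\\
K_n\ar[r] & R_{n+1}(K).
\end{tikzcd}
\end{equation}
\end{theorem}
\begin{proof}
By recursion on $n$, we define a functor $T_n$ from complexes to coned groupoids, a functor $G_n$ from complexes to groupoids, and a natural functor $q_n$ from the first component of $T_n$ to $G_n$. We start with $T_0\defeq(\emptyset,\unit)$ and $G_0\defeq\emptyset$. We obtain $T_{n+1}(K)$ by applying \cref{lem:attach} to the set $K_n$ and the morphisms $T_n(\partial x)\to T_n(K)$, and we put
\[ G_{n+1}(K)\defeq G_n(K)+_{\Sigma_xG_n(\partial x)}K_n . \]
The functor $q_{n+1}$ is induced by $q_n$ and the projections $A\times E\to A$ and $\tilde C\to K_n$ in \eqref{eq:attach}.

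Write $\B T_n$ for the classifying type of the first component. We define $R_n(K)$ by factoring $\B q_n$ as
\[ \B T_n(K)\longrightarrow R_n(K)\longrightarrow\B G_n(K), \]
with the first map $F$-connected and the second $F$-null. This definition involves no further recursion, so $R_n$ is a functor.

We show by induction on $n$ that the second map is $1$-connected for all $K$, and obtain \eqref{eq:skeleton} along the way. The case $n=0$ is trivial. Let $Q$ be the pushout of the span in \eqref{eq:skeleton}. By \cref{lem:attach}, $\B T_{n+1}(K)$ is the pushout of
\[ \B T_n(K)\times\B E\longleftarrow\Sigma_x\B T_n(\partial x)\longrightarrow\Sigma_x\B C_x . \]
This span maps to the span in \eqref{eq:skeleton} by three $F$-connected maps, so $\B T_{n+1}(K)\to Q$ is $F$-connected.

By the induction hypothesis, $Q$ maps by a $1$-connected map to the pushout of $\B G_n(K)\leftarrow\Sigma_x\B G_n(\partial x)\to K_n$. The $1$-truncation of this pushout is $\B G_{n+1}(K)$. Hence $Q\to\B G_{n+1}(K)$ is $1$-connected, and it is $F$-null by \cref{lem:null}. The composite of the two maps is $\B q_{n+1}$. Uniqueness of factorisations gives a natural equivalence $Q\simeq R_{n+1}(K)$ over $\B G_{n+1}(K)$, which proves both claims.
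\end{proof}

\begin{definition}[realisation]
We put $|K|\defeq\colim_nR_n(K)$. A complex is \emph{contractible} if its realisation is. A map of complexes is a \emph{weak equivalence} if its realisation is an equivalence.
\end{definition}

From here on, we only use \eqref{eq:skeleton}. It says that $|K|$ is the higher inductive type with one constructor for each cell, in the hub-and-spoke form of~\cite[Chp 6.7]{hott}. For example, a graph is a semisimplicial set of dimension one, and its realisation is its coequaliser.

\section{On Gluing and Covering}\label{sec:calculus}

\subsection{Cell Induction}

A \emph{gluing} is a pushout of presheaves along a monomorphism with decidable image.

\begin{lemma}\label{lem:glue}
Realisation of presheaves on a complex preserves set-indexed sums, gluings and sequential colimits. A complex with a terminal cell is contractible.
\end{lemma}
\begin{proof}
For each of the three kinds of colimit, the sets of cells of degree $n$ form a colimit of types. Since maps of complexes induce isomorphisms on boundaries, flattening shows that the types $\Sigma_xR_n(\partial x)$ form a colimit too. By induction on $n$ and \eqref{eq:skeleton}, every $R_n$ preserves the colimit, and so does realisation.

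The same induction shows that $R_n$ inverts any map that is bijective on cells of degree less than $n$. If $x$ is terminal in $K$ and has degree $n$, then $\partial x\to K$ is such a map, and $x$ is the only cell of degree at least $n$. So $|K|\simeq R_{n+1}(K)\simeq\unit$.
\end{proof}

Every complex $K$ is the colimit of the complexes $K^{<n}$, and $K^{<n+1}$ is obtained from $K^{<n}$ by gluing in $\Sigma_x(K/x)$ along $\Sigma_x\partial x$. Consider a natural map between two functors that preserve these colimits. If it is an equivalence on complexes with a terminal cell, then it is one on all complexes. This follows by induction on $n$ for all complexes with degrees less than $n$, since these include the boundaries $\partial x$ for $x:K_n$. We call this \emph{cell induction}.

\begin{lemma}\label{lem:product}
If $Y\to Y'$ is a map between complexes with terminal cells, then $A\times Y\to A\times Y'$ is a weak equivalence for every $A$. Moreover, $|A\times Y|\simeq|A|$ naturally in $A$.
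\end{lemma}
\begin{proof}
If $A$ has a terminal cell, so do both products. The first claim follows by cell induction. For the second, let $Y''$ be obtained from $Y$ by adding a disjoint cell of degree zero and then a new terminal cell. Apply the first claim to $Y\to Y''\leftarrow\unit$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $f:X\to X'$ be a map of presheaves on $\DD\times\EE$. If $X(-,e)\to X'(-,e)$ is a weak equivalence for every $e:\EE$, then so is $f$.
\end{lemma}
\begin{proof}
Filter $X$ and $X'$ by the degree of $e$. By \cref{lem:glue}, it is enough to treat, by induction on $n$, all $\EE$ with degrees less than $n$. Stage $n+1$ of $X$ is obtained from stage $n$ by gluing in $\Sigma(e:\EE_n).\,X(-,e)\times(\EE/e)$ along $\Sigma(e:\EE_n).\,X(-,e)\times\partial e$. On the first of these, $f$ induces a weak equivalence by \cref{lem:product}. On the second and on stage $n$, it does so by the induction hypothesis.
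\end{proof}

\subsection{Cones and Nerves}

The \emph{cone} $\Cone A$ on a semisimplicial set $A$ consists of $A$, a new vertex, and one simplex that joins the new vertex to each simplex of $A$. The \emph{nerve} $N\JJ$ of a category $\JJ$ is the semisimplicial set of all chains $j_0\to\dots\to j_p$.

\begin{lemma}\label{lem:cone}
Every cone is contractible. So is the nerve of a category with an initial or a terminal object.
\end{lemma}
\begin{proof}
The cone $\Cone(A^{<n+1})$ is obtained from $\Cone(A^{<n})$ by gluing in copies of $\Cone\Delta^n=\Delta^{n+1}$ along $\Cone(\partial\Delta^n)$. Both are contractible, the second by induction on $n$. So these inclusions are weak equivalences, and $\Cone\emptyset$ is a point.

If $\JJ$ has an initial object, prefixing chains with it gives a retraction $\Cone(N\JJ)\to N\JJ$. The terminal case follows because $N\JJ$ and $N(\JJ^{\mathsf{op}})$ are isomorphic complexes.
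\end{proof}

\begin{lemma}[augmentations]\label{lem:aug}
Let $X$ be a presheaf on $\Delta_+\times\DD$, let $Z$ be a presheaf on $\DD$, and let $X(p,d)\to Z(d)$ be natural in both variables. For $z:Z(d)$, write $X_z$ for the semisimplicial set of elements over $z$. If every $X_z$ is contractible, then $|X|\simeq|Z|$, naturally in these data.
\end{lemma}
\begin{proof}
Define $X^+(-,d)\defeq\Sigma_z\Cone(X_z)$. The cone points form a copy of $Z$, concentrated at $p=0$. The inclusions $X\to X^+\leftarrow Z$ are weak equivalences for each fixed $d$ by \cref{lem:cone}, so \cref{lem:rows} applies.
\end{proof}

\begin{lemma}[Quillen's Theorem A]\label{lem:A}
Let $u:\JJ'\to\JJ$ be a functor. If the comma category $j/u$ has contractible nerve for every $j$, then $|N\JJ'|\simeq|N\JJ|$.
\end{lemma}
\begin{proof}
Let $X(p,q)$ consist of a chain $j_0\to\dots\to j_p$ in $\JJ$, a chain $j'_0\to\dots\to j'_q$ in $\JJ'$, and an arrow $j_p\to u(j'_0)$. The fibres of its augmentation to $N\JJ$ are the nerves $N(j_p/u)$. The fibres of its augmentation to $N\JJ'$ are the nerves $N(\JJ/u(j'_0))$, which are contractible by \cref{lem:cone}. Apply \cref{lem:aug} twice.
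\end{proof}

\subsection{Coverings}

Let $\Pi K$ be the groupoid obtained by inverting all arrows of $K$. For a semisimplicial set, it is equivalent to the usual edge-path groupoid.

\begin{lemma}\label{lem:cover}
The $1$-truncation of $|K|$ is $\B(\Pi K)$. Hence a family of sets $P$ over $|K|$ is the same as a presheaf on $K$ that inverts all arrows. The realisation of this presheaf is the total space of $P$.
\end{lemma}
\begin{proof}
Sending a cell $x$ to the image of the contractible type $|K/x|$ gives a natural functor from $K$ to the fundamental groupoid of $|K|$. For a $1$-type $Y$, it induces a map from functions $|K|\to Y$ to functors from $K$ to $Y$. If $K$ has a terminal cell, both types are equivalent to $Y$. A functor on $K^{<n+1}$ is a functor on $K^{<n}$ together with a cocone on $\partial x$ for each $x:K_n$, which is the limit condition needed for cell induction. This proves the first claim.

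Let $K_P\to K$ be the presheaf that corresponds to $P$. The pullback of $P$ to $|K_P|$ has a tautological section, which gives a natural map from $|K_P|$ to the total space of $P$. If $K$ has a terminal cell $x$, then $K_P=P(x)\times K$, and the map is an equivalence. The general case follows by flattening and cell induction.
\end{proof}

For a cell $x$, the \emph{universal cover} $K^1_x$ is the presheaf $\Pi K(-,x)$, and the \emph{component} $K^0_x$ is its propositional truncation. By \cref{lem:cover}, $|K^n_x|$ is the fibre at $x$ of the map from $|K|$ to its $n$-truncation. So for $n\in\{0,1\}$,
\begin{equation}\label{eq:ntype}
|K|\text{ is an $n$-type}\quad\text{if and only if}\quad\text{every }K^n_x\text{ is contractible.}
\end{equation}

\section{Filtered Colimits of Complexes}\label{sec:filtered}

Throughout this section, $\II$ is a category with finite colimits. In particular it is filtered, so two elements of a diagram of sets on $\II$ agree in the colimit if and only if they agree at some stage. The next lemma is the step for which filteredness alone is not enough.

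\begin{lemma}\label{lem:lifts}
Let $E$ be a functor from $\II$ to sets, and let $\sigma:\colim E$. Let $\II_\sigma$ be the category of pairs $(i,e)$ such that $e:E(i)$ represents $\sigma$. Then $N\II_\sigma$ is contractible.
\end{lemma}
\begin{proof}
The claim is a proposition, so we may fix an object $(i_0,e_0)$. Consider
\[ u:i_0/\II\to\II_\sigma,\qquad (b:i_0\to i')\mapsto(i',E(b)(e_0)). \]
Its domain has an initial object. By \cref{lem:cone,lem:A}, it suffices to show that each comma category $Q\defeq(i,e)/u$ has contractible nerve.

An object of $Q$ is a cospan $i\xrightarrow{a}i'\xleftarrow{b}i_0$ with $E(a)(e)=E(b)(e_0)$. Since $e$ and $e_0$ both represent $\sigma$, we may fix one such cospan $i\xrightarrow{a_0}k\xleftarrow{b_0}i_0$. Postcomposing it with arrows out of $k$ gives a functor $v:k/\II\to Q$, whose domain again has an initial object.

For an object $(i',a,b)$ of $Q$, the comma category $(i',a,b)/v$ consists of cospans $i'\xrightarrow{h}k'\xleftarrow{g}k$ with $ha=ga_0$ and $hb=gb_0$. These are the cocones on a finite diagram in $\II$, so this category has an initial object. A second use of \cref{lem:cone,lem:A} shows that $NQ$ is contractible.
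\end{proof}

\begin{theorem}\label{thm:filtered}
Let $K$ and $L$ be functors from $\II$ to presheaves on a complex $\DD$.
\begin{enumerate}
\item If a natural map $K\to L$ is a weak equivalence at every $i:\II$, then so is $\colim K\to\colim L$.
\item If every $K(i)$ is contractible, then so is $\colim K$.
\item Let $n\in\{0,1\}$. If every $|K(i)|$ is an $n$-type, then so is $|\colim K|$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Define a presheaf on $\Delta_+\times\DD$ by
\[ hK(p,d)\defeq\Sigma(i_0\to\dots\to i_p).\,K(i_0)(d), \]
where the face that omits $i_0$ uses the action of $K$. It has an augmentation to $\colim K$. The fibre over $\sigma$ is $N\II_\sigma$, taken for the functor $K(-)(d)$. By \cref{lem:lifts,lem:aug}, we have $|hK|\simeq|\colim K|$, naturally in $K$.

For fixed $p$, the map $hK(p,-)\to hL(p,-)$ is a sum of maps $K(i_0)\to L(i_0)$, and is thus a weak equivalence. By \cref{lem:rows}, with the two factors exchanged, so is $hK\to hL$.

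(2) Let $0$ be initial in $\II$. Apply (1) to the map from the constant functor at $K(0)$ to $K$.

(3) Let $x$ be a cell of $\colim K$. We may assume that it comes from a cell of some $K(i_0)$. The category $i_0/\II$ has finite colimits and computes the same colimit. Sending an object of it to the cover $K(i)^n_x$ gives a functor to presheaves on $\DD$, with contractible values by \eqref{eq:ntype}. An arrow of $\Pi(\colim K)$ is a finite zigzag, and an equation between two arrows has a finite derivation. The colimit of these covers is therefore $(\colim K)^n_x$. It is contractible by (2), and we conclude by \eqref{eq:ntype}.
\end{proof}

\begin{theorem}[finite presentations suffice]\label{thm:transfer}
Let $K$ be a finitary functor from the models of a theory to presheaves on a complex, and let $M$ be a model. If $|K(P)|$ is contractible for every finite presentation $P$ with a homomorphism to $M$, then $|K(M)|$ is contractible. The same holds with ``a set'' or ``a $1$-type'' in place of ``contractible''. Likewise, a natural map between two such functors is a weak equivalence at $M$ if it is one at all these $P$.
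\end{theorem}
\begin{proof}
Apply \cref{thm:filtered} to $\II_M$.
\end{proof}

\begin{remark}
Only presentations that map to $M$ need to be considered. We can therefore also use hypotheses on $M$ that are inherited backwards along homomorphisms, such as the absence of cycles in a relation.
\end{remark}

\section{A Whitehead Theorem}\label{sec:whitehead}

We now turn to the finitely presented case, and restrict ourselves to semisimplicial sets. This includes the types obtained from a graph by filling in a set of non-empty cycles, since a disc is the cone on a polygon.

\begin{definition}
A semisimplicial set $K$ is \emph{countably presented} if it is merely the colimit of a sequence of finite ones. It is \emph{simply connected} if $\Pi K$ is equivalent to the trivial groupoid, and \emph{acyclic} if its augmented simplicial chain complex over $\Z$ is exact.
\end{definition}

Any semisimplicial set whose generators and relations are indexed by decidable subsets of $\N$ is countably presented. Equality of its simplices need not be decidable. The covers $K^n_x$ of a countably presented $K$ are again countably presented: their simplices are represented by a simplex and an edge path, and the identifications between these can be enumerated.

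\begin{lemma}\label{lem:countable}
A countably presented semisimplicial set $K$ of dimension at most $d$ that is simply connected and acyclic is contractible.
\end{lemma}
\begin{proof}
Assume $d\geq1$. Fix a sequence of finite complexes with colimit $K$, and call its terms \emph{stages}. Write $A^k$ for the realisation of the $k$-skeleton of a stage $A$. By induction on $1\leq k\leq d$, we construct a function that assigns to each stage $A$ a later stage $B$ and a null-homotopy of $A^k\to|B|$. For $k=d$, this gives a subsequence of null-homotopic maps, and we are done by \cref{lem:glue}.

It matters that we construct functions, since mere existence would leave us in need of countable choice. We only use finite choice, and the fact that a decidable property of natural numbers that merely holds somewhere has a least witness.

\emph{The case $k=1$.} As $K$ is simply connected, there merely is a stage $B$ with the following data: a base vertex, an edge path from it to each vertex of $A$, and for each edge of $A$ a finite sequence of moves that contracts the resulting loop. These data are finite and can be checked, so we can search for them. They specify a null-homotopy of $A^1\to|B|$.

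\emph{Matrices.} For a finite set $I$ and $k\geq2$, let $W^k(I)$ be the wedge of $I$ copies of the $k$-sphere. An integer matrix $\mu$ determines a pointed map $[\mu]$ between such wedges, by composing $k$-fold loops. The group laws and the Eckmann--Hilton argument give specified homotopies $[\mu+\nu]\sim[\mu]+[\nu]$ and $[\nu\mu]\sim[\nu]\circ[\mu]$.

The complex $\partial\Delta^k$ is a cone on $\partial\Delta^{k-1}$ with a copy of $\Delta^{k-1}$ glued in, so its realisation is the $(k-1)$-sphere. By \eqref{eq:skeleton}, the cofibre $A^k/A^{k-1}$ is therefore $W^k(A_k)$, naturally in $A$. We have a collapse map $c:A^k\to W^k(A_k)$, together with attaching and connecting maps
\[ \alpha:W^k(A_{k+1})\to W^k(A_k),\qquad \delta:W^k(A_k)\to\Sigma A^{k-1}\to W^k(A_{k-1}). \]
Here $\delta\circ c$ has a canonical null-homotopy.

By naturality, $\alpha$ and $\delta$ are determined by the cases $A=\Delta^{k+1}$ and $A=\Delta^k$. There, each is a single element of $\pi_k(W^k(I))=\Z^I$, with $I$ the set of faces; it is the cellular boundary of~\cite{BF}. Each entry is $\pm1$, because the union of the other faces is a cone. The signs alternate, by induction on $k$, because consecutive boundary maps compose to zero. So in these universal cases, $\alpha$ and $\delta$ are merely homotopic to $[\partial]$, up to an overall sign which we absorb into them. Only finitely many $k$ occur and we are proving a proposition, so we may fix these homotopies at the outset. We then have specified homotopies $\alpha\sim[\partial]$ and $\delta\sim[\partial]$ for all stages.

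\emph{The case $k\geq2$.} The augmented chain complex of a stage $A$ is finite and free, and that of $K$ is exact. The map between them is therefore merely chain null-homotopic, and this already happens at some stage. By search, we find $f:A\to B$ and matrices $s,t$ with $f_k=\partial s+t\partial$.

Let $\iota:W^k(B_k)\to|B|/B^{k-1}$ be the inclusion. The composite $\iota\circ\alpha$ has a canonical null-homotopy, given by the $(k+1)$-simplices of $B$. Hence
\[ \iota\circ[f_k]\;\sim\;\iota\circ\alpha\circ[s]+\iota\circ[t]\circ\delta\;\sim\;\iota\circ[t]\circ\delta . \]
The map $A^k\to|B|\to|B|/B^{k-1}$ is $\iota\circ[f_k]\circ c$, so we obtain a null-homotopy of it. The induction hypothesis gives a stage $B'$ and a null-homotopy of $B^{k-1}\to|B'|$, and thus a factorisation of $|B|\to|B'|$ through $|B|/B^{k-1}$. Together they give a null-homotopy of $A^k\to|B'|$.
\end{proof}

\begin{theorem}[Whitehead's theorem for algebraic complexes]\label{thm:whitehead}
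Let $K$ be a finitary functor from the models of a theory to semisimplicial sets of dimension at most $d$, where $d\geq1$. Assume that $K(P)$ is countably presented for every finite presentation $P$. For $n\in\{0,1\}$, the following are equivalent.
\begin{enumerate}
\item For every model $M$, the type $|K(M)|$ is an $n$-type.
\item For every finite presentation $P$, the homotopy groups of $|K(P)|$ in degrees $n<k\leq d$ are trivial at all base points.
\item For every finite presentation $P$, every cover $K(P)^n_x$ is simply connected and acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). By \cref{lem:countable}, \eqref{eq:ntype} and \cref{thm:transfer}, (3) implies (1).

Assume (2), and let $L$ be one of the covers. Then $|L|$ is $d$-connected, so $L$ is simply connected by \cref{lem:cover}. A stage $A$ of $L$ is finite and of dimension at most $d$, so $|A|\to|L|$ is merely null-homotopic. Since sequential colimits commute with identity types, $|A|\to|B|$ is merely null-homotopic for some stage $B$. Cellular homology of finite complexes is homotopy invariant~\cite{LP}, and we saw above that it agrees with simplicial homology. So every reduced cycle of $A$ bounds in $B$, and $L$ is acyclic.
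\end{proof}

Call $K$ \emph{effective} if finite presentations are coded by natural numbers, and a primitive recursive function of the code provably gives a sequence of finite complexes with colimit $K(P)$.

\begin{corollary}\label{cor:arith}
Let $K$ and $n$ be as in \cref{thm:whitehead}, with $K$ effective. There is a $\Pi^0_2$ sentence $\Phi$ of arithmetic with the following properties.
\begin{enumerate}
\item Classically, $\Phi$ is true if and only if the topological realisation of every $K(M)$ is a homotopy $n$-type.
\item HoTT proves that $\Phi$ holds if and only if every $|K(M)|$ is an $n$-type.
\item If Peano arithmetic proves $\Phi$, then HoTT proves that every $|K(M)|$ is an $n$-type.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Phi$ say that, for every $P$ and every stage $A$ of every cover $K(P)^n_x$, there is a later stage $B$ with the finite witnesses used in \cref{lem:countable}: contractions of edge loops, and a chain null-homotopy. This restates condition (3) of \cref{thm:whitehead}, which gives (2). Claim (1) follows from the classical Hurewicz and Whitehead theorems, as homotopy groups commute with filtered colimits. For (3), Peano arithmetic is $\Pi^0_2$-conservative over Heyting arithmetic~\cite{Friedman}, which is interpreted in type theory.
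\end{proof}

\section{Applications of Finite Presentations}\label{sec:apps}

We give three applications of \cref{thm:transfer}. None of them assumes decidable equality, and all involve complexes of unbounded dimension.

\begin{theorem}[continuing \cref{ex:monoid}]
For every commutative monoid $M$ with Grothendieck group $G$, we have $|NM|\simeq\B G$. In particular, the higher group completion of $M$ is a set.
\end{theorem}
\begin{proof}
The homomorphism $M\to G$ gives a map $|NM|\to\B G$. By \cref{lem:cover}, its fibre is the realisation of the nerve of the category $\mathcal G$ whose objects are the elements $g:G$, with an arrow $g\to g+m$ for each $m:M$. This nerve is finitary in $M$, so we may assume that $M$ is finitely presented.

Let $t$ be the sum of the generators. Inverting $t$ inverts every generator, so $G$ is the colimit of the sequence of maps $(+\,t):M\to M$. Hence $\mathcal G$ is a sequential colimit of copies of the category with objects $m':M$ and an arrow $m'\to m'+m$ for each $m$. That category has the initial object $0$. The claim follows from \cref{lem:glue,lem:cone}.
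\end{proof}

The $n$-th symmetric product of a space $X$ is the homotopy colimit of the powers $X^k$, indexed by finite sets with positive weights that sum to $n$. For a set $X$, this is the realisation of the nerve of the following category $\mathcal S_n(X)$. An object is a list of pairs $(w_i,x_i)$ with $w_i\geq1$, $\sum_iw_i=n$ and $x_i:X$. A morphism to another list $(w'_j,x'_j)$ is a function $\varphi$ on positions such that $x'_{\varphi(i)}=x_i$ and $w'_j=\sum_{\varphi(i)=j}w_i$.

\begin{theorem}[symmetric products]
For every $n:\N$ and every set $X$, the type $|N\mathcal S_n(X)|$ is a set. It is the set-quotient of $X^n$ by permutations.
\end{theorem}
\begin{proof}
The nerve is finitary in $X$, so for the first claim we may assume that $X$ is a finite ordinal. Then $\mathcal S_n(X)$ is a sum of categories, one for each assignment of total weights to the elements of $X$. Each has a terminal object, namely the increasing list of the elements of positive weight. By \cref{lem:glue,lem:cone}, the realisation is the set of such assignments. This is the quotient of $X^n$ by permutations. Since that quotient and the set of components are both finitary in $X$, the second claim follows for all $X$.
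\end{proof}

The known cases are $n=2$~\cite{Buchholtz} and $n=3$~\cite{Paupa}. Here $n$ is a variable. We use the nerve as the definition of the homotopy colimit, and do not carry out a formal comparison with the presentations used in those papers.

Finally, let $V$ be a set with a proposition-valued relation $\prec$ that has no cycles. The \emph{Salvetti complex} $\Sal(V)$ is the semicubical set whose $k$-cubes are the tuples $(v_1,\dots,v_k)$ with $v_i\prec v_j$ for all $i<j$. Both faces in direction $i$ omit $v_i$. If $\prec$ is empty, the loop space of $|\Sal(V)|$ is the free higher group on $V$.

\begin{theorem}[graph groups]
The type $|\Sal(V)|$ is the classifying type of the group with generators $V$ and relations $vw=wv$ for $v\prec w$.
\end{theorem}
\begin{proof}
The groupoid $\Pi\Sal(V)$ is equivalent to this group, so by \cref{lem:cover} we need to show that $|\Sal(V)|$ is a $1$-type. We use the theory of sets with a binary relation. A finite presentation that maps to $V$ is a finite set with a decidable relation, again without cycles. So we may assume that $V$ is of this form, and use induction on its size. The empty case gives a point.

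Choose $v$ with no successor, and let $L$ be the set of all $w\prec v$. A cube that contains $v$ has it in the last position. So $\Sal(V)$ is obtained from $\Sal(V\setminus v)$ by gluing in the product of $\Sal(L)$ with the $1$-cube, along its two ends. By \cref{lem:glue,lem:product}, $|\Sal(V)|$ is the pushout of
\[ |\Sal(V\setminus v)|\longleftarrow|\Sal(L)|+|\Sal(L)|\longrightarrow|\Sal(L)| . \]
Both ends are connected $1$-types, by induction. The group of $L$ is a retract of the group of $V\setminus v$, as we can send the other generators to the identity. Both legs are therefore $0$-truncated, and \cref{thm:warn} applies.
\end{proof}

\section{On Directed Unions}\label{sec:sharp}

One might hope that \cref{thm:filtered} holds for all filtered categories, at least in bounded dimension. It does not. We use the interpretation of HoTT in Grothendieck $\infty$-toposes~\cite{Shulman}. The site below is the standard one on which hyperdescent fails~\cite{DHI}. To keep the dimension bounded, we combine it with a periodic self-map due to Adams.

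\begin{theorem}\label{thm:sharp}
There are a number $d$ and a Grothendieck $\infty$-topos with the following property. Some semisimplicial set $K$ of dimension at most $d$ is a directed union of finite contractible subcomplexes, but $|K|$ is not contractible. Consequently, HoTT does not prove that all such unions are contractible.
\end{theorem}
\begin{proof}
We argue classically. By~\cite{Adams}, there are a simply connected finite complex $Z$, a number $q>0$, and a map $\Sigma^qZ\to Z$ that induces an isomorphism on reduced $K$-theory, which is non-zero. Put $Z_n\defeq\Sigma^{n\bmod q}Z$. Let $g_n:\Sigma Z_n\to Z_{n+1}$ be the Adams map if $q$ divides $n+1$, and the identity otherwise. None of the composites $\Sigma^kZ_0\to Z_k$ is null-homotopic, and the dimensions of the $Z_n$ are bounded by some $e$.

We build finite simplicial complexes $X_n$ that contain $Z_n$ as a deformation retract, starting with $X_0\defeq Z_0$. Let $U_n$ and $V_n$ each be $X_n$ with a cone attached to $Z_n$. They are contractible, and their union along $X_n$ contains $\Sigma Z_n$ as a deformation retract. Let $X_{n+1}$ be this union with a triangulated mapping cylinder of $g_n$ attached. All these complexes have dimension at most $d\defeq e+2$. Ordering the vertices makes them semisimplicial sets.

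The site is the poset with elements $w_n,u_n,v_n$ for $n:\N$, where $u_n$ and $v_n$ are incomparable and lie between $w_{n+1}$ and $w_n$. We declare that $u_n$ and $v_n$ cover $w_n$. A presheaf of spaces $Y$ is then a sheaf if and only if
\[ Y(w_n)\simeq Y(u_n)\times_{Y(w_{n+1})}Y(v_n)\qquad\text{for all }n. \]
Let $X$ be the presheaf with values $X_n,U_n,V_n$ at $w_n,u_n,v_n$, and let $K$ be its sheafification.

Internally, $u_n$ and $v_n$ are propositions that satisfy
\begin{equation}\label{eq:axioms}
u_0\vee v_0\qquad\text{and}\qquad(u_n\wedge v_n)\leftrightarrow(u_{n+1}\vee v_{n+1}).
\end{equation}
The complex $K$ is the union of those $U_n$ for which $u_n$ holds and those $V_n$ for which $v_n$ holds. By \eqref{eq:axioms}, this family is directed.

In the topos, the construction of \cref{sec:real} is a functor of $\infty$-categories. By cell induction, the canonical map from the coend of $K_n\times|\Delta^n|$ to $|K|$ is an equivalence. So $|K|$ is the usual colimit, that is, the sheafification of the objectwise realisation of $X$.

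A presheaf of pointed spaces that is contractible at all $u_n$ and $v_n$ is the same as a prespectrum, and it is a sheaf exactly if it is an $\Omega$-spectrum. The realisation of $X$ is the prespectrum $(Z_n,g_n)$. It maps to the sheaf $Y$ with $Y(w_n)=\colim_k\Omega^kZ_{n+k}$. If $|K|$ were contractible, this map would factor through the terminal presheaf, and $Z_0\to Y(w_0)$ would be null-homotopic. As $Z_0$ is finite, some $\Sigma^kZ_0\to Z_k$ would be null-homotopic, which is a contradiction.
\end{proof}

This $K$ is simply connected and acyclic, because both properties pass to directed unions. So countable presentability cannot be dropped from \cref{lem:countable}. Moreover, $K$ is a finitary function of propositions that satisfy \eqref{eq:axioms}, and it is contractible in every classical model of these axioms. Our results therefore do not extend to theories with disjunctions.

\section{Final Remarks}\label{sec:final}

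For complexes with algebraic parameters, the coherence problem from the introduction reduces to the finitely presented case. In finite dimension, and under the countability hypothesis of \cref{thm:whitehead}, it reduces further to set-level algebra. Whenever $|K(M)|$ is shown to be a set in this way, it is the set-quotient of the vertices by the edges. The squares \eqref{eq:skeleton} then give an elimination principle from that quotient into arbitrary types.

Our results have three limitations. The parameters must be set-level structures; for instance, we do not define symmetric products of arbitrary types uniformly in $n$. The higher inductive type must be presented as a complex. And we treat truncation levels only up to one. We expect \cref{thm:transfer} to hold for all levels, but a proof along our lines would need a combinatorial description of higher connected covers.

We also do not know the least dimension in which \cref{thm:sharp} holds. It is at least two, since the realisation of a graph is a $1$-type by \cref{thm:warn}.

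\end{document}
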